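\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title[The magic square and the word problem via quantum CI]{The magic square and the word problem via\\ quantum conditional independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{conditional independence, quantum Markov chain, implication problem, von Staudt construction, magic square, undecidability}

\begin{document}

\begin{abstract}
We encode products of observables and products of linear maps into conditional independence (CI) statements about a multipartite quantum state. This yields two results about the inference rules for quantum CI. First, they differ from the classical ones: we give a rule on eleven parties which holds for all finite probability distributions but fails for a separable state of ten bits and one eight-dimensional system. Second, the implication problem for quantum CI is undecidable, even when the input is promised to be a valid classical rule.
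\end{abstract}

\maketitle

\section{Introduction}

Conditional independence (CI) became a calculus in the hands of Dawid~\cite{Dawid} and of Pearl and Paz~\cite{PearlPaz}. Their semigraphoid rules derive new independences from given ones without reference to the underlying distribution, and they are the basis of reasoning with graphical models. The search for a complete list of such rules ended with two negative results. Studen\'y~\cite{Studeny} proved that no finite list of this kind suffices. Li~\cite{Li} and, independently, K\"uhne and Yashfe~\cite{KuehneYashfe} proved that the validity of a proposed rule is undecidable, which answered a question of Geiger and Pearl~\cite{GeigerPearl}.

For a quantum state, conditional independence is the case of equality in the strong subadditivity of the von Neumann entropy~\cite{LiebRuskai}. Hayden, Jozsa, Petz and Winter~\cite{HJPW} determined the structure of states with one such equality. Much less is known about how several equalities interact, and the rules examined in the literature on quantum graphical models agree with the classical ones. Leifer and Poulin~\cite{LeiferPoulin} verified the semigraphoid rules, and Lauritzen and Zwiernik~\cite{LauritzenZwiernik} recently proved the intersection rule for faithful states. The entropies of a stabilizer state differ from those of a classical distribution by a modular function~\cite{GrossWalter}, so these states obey every classical rule.

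The neighbouring theory of entropy inequalities goes back to Pippenger~\cite{Pippenger}. It includes inequalities which hold under CI assumptions~\cite{LindenWinter,CLW}, and Fanizza~\cite{Fanizza} has now shown that states without entanglement can violate classical entropy inequalities. A violated inequality does not by itself refute an inference rule, since a rule speaks only of states in which certain conditional mutual informations vanish exactly. To our knowledge, two basic questions have remained open. Are the quantum inference rules the classical ones? And can they be recognized by an algorithm? The classical undecidability proofs do not settle the second question, because they do not exclude quantum counterexamples to the rules which they construct.

Our method comes from Boege's work on Gaussian CI~\cite{Boege}. There, a CI statement is read as an instruction which stores a scalar product in an entry of a covariance matrix. A marginal independence then forces that entry to vanish. These two operations suffice for the von Staudt constructions, and positive-definiteness is restored at the end by enlarging the unconstrained diagonal. We use the same scheme with noncommutative products. Conditioning on a quantum system stores the product of two commuting observables. Conditioning on any single party stores the composition of two linear maps. The identity component of a density matrix takes the place of the diagonal.

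In Section~\ref{sec:Encoding} we encode two configurations in this way: the magic square of Mermin and Peres~\cite{Mermin,Peres}, and the relations of a finitely presented group. The first gives, in Section~\ref{sec:Separation}, a classical inference rule which fails for quantum states. In Section~\ref{sec:Implication} we join the two and prove that no algorithm can tell which classical rules hold for quantum states. Section~\ref{sec:Remarks} contains further consequences and questions. The use of word problems follows~\cite{Li,KuehneYashfe} and, in quantum theory, \cite{Slofstra,Fritz}.

\subsection*{Notation}

Parties are denoted by lower-case letters and sets of parties by capitals. Juxtaposition means union. For a classical party, the same letter stands for the party and for its value. A \emph{bit} takes the values $\pm1$. All Hilbert spaces are finite-dimensional, \emph{observable} means Hermitian operator, and $\tau$ is the trace normalized by $\tau(1)=1$.

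\section{Preliminaries on quantum conditional independence}

Let $\rho$ be a state on $\bigotimes_{i\in N}H_i$, with marginals $\rho_A$ and von Neumann entropies $S(A)=-\tr\rho_A\log\rho_A$. For disjoint $I,J,K\subseteq N$, the state \emph{satisfies} the CI statement $(I,J|K)$ if
\[
  S(IK)+S(JK)=S(IJK)+S(K).
\]
For $K=\emptyset$ we write $(I,J|)$, and the condition is $\rho_{IJ}=\rho_I\otimes\rho_J$. By strong subadditivity and the chain rule, every statement is equivalent to a conjunction of statements in which $I$ and $J$ are single parties.

A party $i$ is \emph{classical} if $\rho$ is block-diagonal with respect to an orthonormal basis of $H_i$. If all parties are classical, then $\rho$ is a probability distribution on a finite set and CI has its usual meaning. A state is \emph{faithful} if it is positive-definite.

\begin{definition}
An \emph{inference formula} is an expression $\bigwedge\cL\Rightarrow(I,J|K)$, where $\cL$ is a finite set of CI statements. It is \emph{quantum valid} if every state which satisfies $\cL$, in any finite local dimensions, satisfies $(I,J|K)$. It is \emph{classically valid} if this holds for all states in which every party is classical.
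\end{definition}

Quantum validity implies classical validity. We need the following structure theorem.

\begin{theorem}[{\cite[Theorem 6]{HJPW}}]\label{HJPW}
A state satisfies $(I,J|K)$ if and only if there is an orthogonal decomposition $H_K=\bigoplus_\alpha L_\alpha\otimes R_\alpha$ such that
\[
  \rho_{IKJ}=\bigoplus_\alpha p_\alpha\,\rho_{IL_\alpha}\otimes\rho_{R_\alpha J}
\]
for a probability vector $(p_\alpha)$ and states $\rho_{IL_\alpha}$, $\rho_{R_\alpha J}$.
\end{theorem}

The form $\langle x,y\rangle=\re\tr(\rho xy)$ on the observables of the whole system is symmetric and positive-semidefinite. Factoring out its null vectors gives a Euclidean space. Let $E_i$ be the image in this space of the observables $x$ of party $i$ with $\tr(\rho x)=0$. Let
\[
  P_{ij}\colon E_j\to E_i
\]
be the restriction of the orthogonal projection onto $E_i$, so that $P_{ji}=P_{ij}^*$. These maps are the blocks of a symmetric matrix with identity blocks on the diagonal, which is our substitute for the covariance matrix. The next lemma says that quantum CI implies conditional orthogonality, a notion familiar from the classical theory~\cite{Separoids}.

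\begin{lemma}\label{Product}
Let $i,j,k$ be distinct parties.
\begin{enumerate}[label=(\arabic*)]
\item The statement $(i,j|)$ holds if and only if $P_{ij}=0$.
\item If $(i,j|k)$ holds, then $P_{ij}=P_{ik}P_{kj}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For observables $x$ of $i$ and $y$ of $j$ we have $\langle x,y\rangle=\tr(\rho_{ij}(x\otimes y))$. This vanishes for all $x,y$ of mean zero exactly when $\rho_{ij}=\rho_i\otimes\rho_j$.

(2) Decompose $H_k$ as in Theorem~\ref{HJPW} and let $x$ be an observable of $i$ with mean zero. Orthogonal projection with respect to the form of the state $\rho_{iL_\alpha}$ gives an observable $x_\alpha$ on $L_\alpha$ such that
\[
  \re\tr(\rho_{L_\alpha}x_\alpha z)=\tr(\rho_{iL_\alpha}(x\otimes z))
  \quad\text{for all observables $z$ on $L_\alpha$.}
\]
Put $\hat x=\bigoplus_\alpha x_\alpha\otimes1_{R_\alpha}$, an observable of $k$. Let $y$ be any observable of $kj$ and let $\Pi_\alpha$ be the projection onto the $\alpha$th summand. Then
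\[
  y_\alpha=\tr_{R_\alpha j}\bigl((1\otimes\rho_{R_\alpha j})\,\Pi_\alpha y\Pi_\alpha\bigr)
\]
is an observable on $L_\alpha$, and
\[
  \langle x,y\rangle=\sum_\alpha p_\alpha\tr(\rho_{iL_\alpha}(x\otimes y_\alpha))
  =\sum_\alpha p_\alpha\re\tr(\rho_{L_\alpha}x_\alpha y_\alpha)=\langle\hat x,y\rangle .
\]
Taking $y=1$ shows that $\hat x$ has mean zero. Taking $y\in E_k$ shows $\hat x=P_{ki}x$, and taking $y\in E_j$ shows $P_{ji}x=P_{jk}\hat x$. Thus $P_{ji}=P_{jk}P_{ki}$, and the claim follows by taking adjoints.
\end{proof}

Counterexamples will be assembled from their marginals. The \emph{density} of a state $\rho_A$ is $\sigma_A=(\dim H_A)\,\rho_A$, so the maximally mixed state has density~$1$. We write a density as a function of the values of the classical parties. To pass to a marginal, one averages uniformly over the discarded classical parties and applies $\tau$ to the discarded quantum ones. A family of states on subsets of $N$ is \emph{consistent} if any two of them have the same marginal on the intersection of their subsets. The following folklore lemma replaces the diagonal dominance argument of~\cite{Boege}.

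\begin{lemma}\label{Gluing}
Fix the spaces $H_i$ and a family $\mathcal A$ of subsets of $N$. For all small $\eps>0$ let $(\rho_A)_{A\in\mathcal A}$ be a consistent family of states whose densities tend to $1$ as $\eps\to0$. Then for small $\eps$ there is a faithful state on $N$ with these marginals. A party which is classical in all $\rho_A$, with respect to one fixed basis, is classical in this state.
\end{lemma}

\begin{proof}
For $T\subseteq N$ let $W_T$ be spanned by the tensor products of traceless observables on the parties in $T$ with identities on the others. The space of all observables is $\bigoplus_TW_T$. Passing to the marginal density on $A$ keeps the components with $T\subseteq A$ and deletes the rest. By consistency, the $W_T$-component $\sigma^T$ of $\sigma_A\otimes1$ is the same for all $A\in\mathcal A$ containing $T$. Let $\sigma$ be the sum of the $\sigma^T$ over all $T$ which lie in some member of $\mathcal A$. It has the required marginals. We have $\sigma^\emptyset=1$ and all other components tend to zero, so $\sigma$ is a positive-definite density for small $\eps$. The components are linear combinations of partial traces, so they inherit block-diagonality.
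\end{proof}

\section{Products as CI constraints}\label{sec:Encoding}

\subsection{The magic square as CI constraints}

We use two parties $q,s$ and nine parties arranged in a square:
\[
\begin{array}{ccc}
 a & b & u\\
 c & d & v\\
 u' & v' & f
\end{array}
\]
The three rows and the first two columns, that is
\[
 (a,b;u),\quad(c,d;v),\quad(u',v';f),\quad(a,c;u'),\quad(b,d;v'),
\]
are called \emph{product lines}. The idea is that each of the nine parties carries an observable of $q$, and that the third observable on a product line is the product of the first two. So $f$ carries $(ac)(bd)$, whereas $u$ and $v$ together carry $(ab)(cd)$. The party $s$ is a probe which tries to tell these two products apart.

\begin{definition}
The set $\cM$ consists of the following CI statements:
\begin{enumerate}[label=($\cM$.\roman*)]
\item\label{M1} $(x,y|q)$ and $(z,q|xy)$ for every product line $(x,y;z)$.
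\item\label{M2} $(a,b|)$, $(ab,c|)$ and $(abc,d|)$.
\item\label{M3} $(u,cd|ab)$, $(v,abu|cd)$ and $(f,abcd|uv)$.
\item\label{M4} $(u',bd|ac)$, $(v',acu'|bd)$ and $(f,abcd|u'v')$.
\item\label{M5} $(u,v|q)$, $(s,uv|q)$, $(s,f|q)$ and $(s,uv|)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{Classical}
Every probability distribution $p$ on a finite set which satisfies $\cM$ satisfies $(f,s|)$.
\end{lemma}

\begin{proof}
Discard the values of each party which have probability zero. By \ref{M2} and \ref{M3},
\[
 p(abcduvf)=p(a)p(b)p(c)p(d)\,p(u|ab)\,p(v|cd)\,p(f|uv),
\]
and \ref{M4} gives the corresponding factorization with $u',v'$. In particular $u,v$ are independent, and so are $u',v'$. Hence every event on which we condition below has positive probability. Computing $p(f|abcd)$ from both factorizations gives
\begin{equation}\label{eq:Channel}
 \sum_{u,v}p(f|uv)\,p(u|ab)\,p(v|cd)=\sum_{u',v'}p(f|u'v')\,p(u'|ac)\,p(v'|bd)
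\end{equation}
for all values of $a,b,c,d,f$. By \ref{M1}, each product line $(x,y;z)$ satisfies
\begin{equation}\label{eq:Line}
 p(z|q)=\sum_{x,y}p(z|xy)\,p(x|q)\,p(y|q).
\end{equation}
Multiply \eqref{eq:Channel} by $p(a|q)p(b|q)p(c|q)p(d|q)$ and sum over $a,b,c,d$. On the right, three applications of \eqref{eq:Line} give $p(f|q)$. On the left, two applications and $(u,v|q)$ give $\sum_{u,v}p(f|uv)p(uv|q)$. These two expressions are therefore equal. The other statements in \ref{M5} now yield
\begin{align*}
 p(fs)&=\sum_qp(q)\,p(s|q)\,p(f|q)
 =\sum_{u,v}p(f|uv)\sum_qp(q)\,p(s|q)\,p(uv|q)\\
 &=\sum_{u,v}p(f|uv)\,p(uvs)=p(f)\,p(s).\qedhere
\end{align*}
\end{proof}

The product $p(a|q)p(b|q)p(c|q)p(d|q)$ need not be the conditional law of $abcd$. It is an auxiliary distribution of the kind used by Zhang and Yeung~\cite{ZhangYeung}, and the proof brackets it in two ways. If $q$ is quantum, its factors become operators and their order matters.

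\begin{lemma}\label{Quantum}
Let $H_q=\mathbb C^8$ and let the other ten parties be bits. For small $\eps>0$ there is a consistent family of states, with densities tending to $1$, such that:
\begin{enumerate}[label=(\arabic*)]
\item every statement in $\cM$ is satisfied by a member of the family which contains its parties;
\item the marginal density on $fs$ is $1+\eps^8fs$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H_q=(\mathbb C^2\otimes\mathbb C^2)\oplus(\mathbb C^2\otimes\mathbb C^2)$ and $J=1\oplus(-1)$. Define observables $O_x$ by their two blocks as follows, where $X,Y,Z$ are the Pauli matrices and tensor signs are omitted:
\[
\begin{array}{c|ccccccccc}
 x&a&b&c&d&u&v&u'&v'&f\\\hline
 \text{first block}&Z1&1Z&1Z&ZZ&ZZ&Z1&ZZ&Z1&1Z\\
 \text{second block}&X1&1X&1Z&Z1&XX&ZZ&XZ&ZX&YY
\end{array}
\]
The second block is the Mermin--Peres square. Each $O_x$ is an involution whose blocks are traceless. The three observables in any row or column of the square commute. We have $O_xO_y=O_z$ on every product line $(x,y;z)$, but
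\[
 O_uO_v=JO_f .
\]
It follows that $O_uO_f=JO_v$, $O_vO_f=JO_u$ and $O_uO_vO_f=J$. So every non-empty product of distinct factors among $O_u,O_v,O_f$ is traceless.

Put $M_x=\eps O_x$ for $x=a,b,c,d$ and $M_x=\eps^3O_x$ for $x=u,v,u',v'$. Put $M_f=\eps^7O_f$ and $M_s=\eps O_f$. Then $M_z=\eps M_xM_y$ on every product line. The family consists of the states with the following densities:
\begin{align}
 &(1+xM_x)(1+yM_y)(1+\eps xyz)&&\text{on $xyzq$, for each product line,}\label{eq:B1}\\
 &(1+uM_u)(1+vM_v)(1+sM_s)&&\text{on $uvsq$,}\label{eq:B2}\\
 &(1+fM_f)(1+sM_s)&&\text{on $fsq$,}\label{eq:B3}\\
 &(1+\eps abu)(1+\eps cdv)(1+\eps uvf)&&\text{on $abcduvf$,}\label{eq:B4}\\
 &(1+\eps acu')(1+\eps bdv')(1+\eps u'v'f)&&\text{on $abcdu'v'f$.}\label{eq:B5}
\end{align}
The operators within each density commute. Each member is therefore a classical distribution in a suitable basis of $H_q$, and CI statements can be read off its factorization. In this way \eqref{eq:B1} satisfies \ref{M1}, and \eqref{eq:B4} and \eqref{eq:B5} satisfy \ref{M2}--\ref{M4}. The densities \eqref{eq:B2} and \eqref{eq:B3} satisfy the first three statements in \ref{M5}.

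Applying $\tau$ to \eqref{eq:B1}, \eqref{eq:B2} and \eqref{eq:B3} gives, respectively,
\begin{equation}\label{eq:Traces}
 1+\eps xyz,\qquad 1,\qquad 1+\eps^8fs .
\end{equation}
The second of these proves $(s,uv|)$ and the third proves (2).

It remains to check consistency. There are three kinds of pairs.
\begin{itemize}
\item Two members containing $q$ share at most one bit. In each such member the marginal density on $q$ is $1$, and that on $xq$ is $1+xM_x$ for every bit $x$ of the member. For the third party of a product line, this is the identity $M_z=\eps M_xM_y$.
\item A member containing $q$ meets \eqref{eq:B4} or \eqref{eq:B5} in a whole product line $xyz$, in one of the pairs $ab,cd,ac,bd,uv$, in $f$ alone, or not at all. By \eqref{eq:Traces} and direct averaging, both marginals are $1+\eps xyz$ in the first case and uniform in the others.
\item The members \eqref{eq:B4} and \eqref{eq:B5} meet in $abcdf$, where both have density $1+\eps^3abcdf$.\qedhere
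\end{itemize}
\end{proof}

\subsection{Group presentations as CI constraints}

By Lemma~\ref{Product}, two statements $(i,j|k)$ and $(i,j|l)$ store two products in the same block, which forces $P_{ik}P_{kj}=P_{il}P_{lj}$. We therefore first express a group presentation through commuting squares.

A \emph{connection} on a graph assigns a finite-dimensional real vector space $K_i$ to each vertex and an isomorphism $U_{ij}\colon K_j\to K_i$ to each ordered pair of adjacent vertices, with $U_{ji}=U_{ij}^{-1}$. For a walk $\gamma=(g_0,\dots,g_n)$ we write $U_\gamma=U_{g_0g_1}\cdots U_{g_{n-1}g_n}$, and we define $P_\gamma$ in the same way. The connection is \emph{flat} if $U_\gamma$ is the identity for every $4$-cycle $\gamma$. Paths have no repeated vertices.

Fix a finite presentation of a group $G$. A word $w$ in the generators is \emph{invisible} if its image in every finite quotient of $G$ is trivial, and \emph{visible} otherwise.

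\begin{lemma}\label{Graph}
From $w$ one can compute a connected bipartite graph $\Gamma_0$ and two paths $\gamma=(g_0,\dots,g_n)$ and $\delta=(h_0,\dots,h_n)$ in it, with $n\ge2$, $g_0=h_0$ and $g_n=h_n$, such that:
\begin{enumerate}[label=(\arabic*)]
\item if $w$ is invisible, then $U_\gamma=U_\delta$ for every flat connection on $\Gamma_0$;
\item if $w$ is visible, then there are a flat connection by $D\times D$ permutation matrices, for some $D$, and vectors $\xi,\eta\in\mathbb R^D$ with $\xi^{\mathsf T}U_\gamma\eta=0$ and $\xi^{\mathsf T}U_\delta\eta=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add a new generator, together with a relation which makes it equal to $w$. In the presentation complex, cone off each $2$-cell from an interior point and subdivide barycentrically twice. The result is a connected simplicial complex $\Delta$ with $\pi_1(\Delta)\cong G$, in which the loop of the new generator is a simple cycle representing $w$.

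Let $\Gamma_0$ have one node for each vertex, edge and triangle of $\Delta$. Join each edge of $\Delta$ to its two vertices and to the triangles containing it. This graph is connected and bipartite. Two distinct edges of $\Delta$ share at most one vertex and at most one triangle. So a $4$-cycle in $\Gamma_0$ consists of a triangle, one of its vertices, and its two edges at that vertex. These cycles bound the quadrilaterals obtained by joining the centre of each triangle to the midpoints of its sides. Hence filling in all $4$-cycles of $\Gamma_0$ recovers $\Delta$. The cycle representing $w$ becomes a cycle of length $2n\ge6$ in $\Gamma_0$, and two antipodal nodes cut it into the paths $\gamma$ and $\delta$.

The holonomy of a flat connection is thus a linear representation of $G$, and $U_\gamma=U_\delta$ if and only if it sends $w$ to the identity. By Malcev's theorem~\cite{Malcev}, finitely generated linear groups are residually finite. So every finite-dimensional representation sends an invisible word to the identity, which proves (1).

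For (2), take a finite quotient in which $w$ survives and let $D$ be its order. Its regular representation is the holonomy of a flat connection: put the identity on a spanning tree, and on every other edge put the image of its fundamental cycle. Then $U_\gamma$ and $U_\delta$ are the matrices of distinct group elements, so they send a standard basis vector $\eta$ to distinct standard basis vectors. Take $\xi=U_\delta\eta$.
\end{proof}

The maps $P_{ij}$ are contractions and may well be singular, so they do not form a connection. We remedy this by adding redundancy. Let $\Gamma$ arise from $\Gamma_0$ by replacing each vertex with three pairwise non-adjacent \emph{twins}, and each edge with all nine edges between the corresponding twins. We regard $\Gamma_0$ as a subgraph of $\Gamma$ by choosing one twin over each vertex. Write $o=g_0=h_0$ and $e=g_n=h_n$.

\begin{definition}
The set $\cG_w$ consists of the following CI statements. The parties are the vertices of $\Gamma$, the parties $f,s$ from above, and one new party $t$.
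\begin{enumerate}[label=($\cG$.\roman*)]
\item\label{G1} $(i,j|k)$ for every path $(i,k,j)$ in $\Gamma$.
\item\label{G2} $(t,g_{\nu+1}|g_\nu)$ for $0\le\nu<n$, as well as $(t,f|e)$ and $(t,f|)$.
\item\label{G3} $(h_\nu,s|h_{\nu+1})$ for $0\le\nu<n$, as well as $(e,s|f)$ and $(t,s|o)$.
\end{enumerate}
\end{definition}

By Lemma~\ref{Product}, the statements \ref{G2} and \ref{G3} imply
\begin{equation}\label{eq:Probe}
 P_{to}P_\gamma P_{ef}=0
 \qquad\text{and}\qquad
 P_{ts}=P_{to}P_\delta P_{ef}P_{fs}.
\end{equation}

\begin{lemma}\label{Flat}
If $w$ is invisible, then every quantum state satisfying \ref{G1} has $P_\gamma=P_\delta$.
\end{lemma}

\begin{proof}
For adjacent $i,j$ put $R_{ij}=P_{ij}P_{ji}$. Let $j\ne l$ be neighbours of $i$ and let $k\neq i$ be a twin of $i$. By \ref{G1} and Lemma~\ref{Product} we have $P_{ji}P_{il}=P_{jk}P_{kl}$ and $P_{ij}P_{jk}=P_{il}P_{lk}$. Hence
\begin{equation}\label{eq:Slide}
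 R_{ij}P_{il}=P_{ij}P_{jk}P_{kl}=P_{il}R_{lk},
\end{equation}
and the right-hand side does not involve $j$.

Let $K_i\subseteq E_i$ be the sum of the images of the maps $P_{im}$, where $m$ runs over the vertices at distance two from $i$. Fix such an $m$ and two neighbours $j,j'$ of $i$. The vertices $i$ and $m$ have at least three common neighbours, so one of them, say $l$, differs from $j$ and $j'$. From $P_{im}=P_{il}P_{lm}$ and \eqref{eq:Slide} we obtain
\[
 R_{ij}P_{im}=R_{ij'}P_{im}
 \qquad\text{and}\qquad
 P_{ji}P_{im}=P_{jl}P_{lm}.
\]
As $l$ is at distance two from $j$, the second identity shows $P_{ji}K_i\subseteq K_j$. The first shows that all $R_{ij}$ restrict to one and the same operator $R_i$ on $K_i$.

The operator $R_i$ is positive-semidefinite. Suppose that $x\in K_i$ and $R_ix=0$. Then $P_{ji}x=0$ for every neighbour $j$, and so $P_{mi}x=0$ for every $m$ at distance two. This means that $x$ is orthogonal to $K_i$, and hence $x=0$. Thus $R_i$ is positive-definite.

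On $K_j$ we have $R_iP_{ij}=P_{ij}P_{ji}P_{ij}=P_{ij}R_j$. The same relation then holds for all real powers of $R_i$ and $R_j$. Define
\[
 U_{ij}=R_i^{-1/2}P_{ij}\colon K_j\to K_i .
\]
For every walk $\beta$ of length $r$ from $i$ to $m$, it follows that
\begin{equation}\label{eq:Polar}
 P_\beta=R_i^{r/2}\,U_\beta\quad\text{on }K_m .
\end{equation}
The walk $(i,j,i)$ gives $U_{ij}U_{ji}=1$. The two halves of a $4$-cycle have the same $P_\beta$ by \ref{G1}, and hence the same $U_\beta$. So $U$ is a flat connection on $\Gamma$, and it restricts to one on $\Gamma_0$. By Lemma~\ref{Graph}, $U_\gamma=U_\delta$. Since $\gamma$ and $\delta$ have equal length, \eqref{eq:Polar} gives $P_\gamma=P_\delta$ on $K_e$.

Finally, the last two factors of $P_\gamma$ multiply to $P_{me}=P_{em}^*$ with $m=g_{n-2}$ at distance two from $e$. So $P_\gamma$ vanishes on the orthogonal complement of $K_e$ in $E_e$. The same is true of $P_\delta$.
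\end{proof}

\begin{lemma}\label{Realize}
Let $w$ be visible. For small $\eps>0$ there is a consistent family of classical states on triples of parties, with densities tending to $1$, such that:
\begin{enumerate}[label=(\arabic*)]
\item every statement in $\cG_w$ is satisfied by a member of the family which contains its parties;
\item $f$ and $s$ are bits with marginal density $1+\eps^8fs$;
\item $(t,s|)$ fails.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $U,\xi,\eta$ from Lemma~\ref{Graph}(2) and pull $U$ back to $\Gamma$. It stays flat, because a $4$-cycle of $\Gamma$ projects to a $4$-cycle or to a closed walk which only backtracks. Let each vertex $i$ of $\Gamma$ take values $x_i\in\{\pm1\}^D$, and let $t,f,s$ be bits with values $x_t,x_f,x_s$.

We define a matrix $C_{ij}=C_{ji}^{\mathsf T}$ for each pair of parties which occur together in a statement of $\cG_w$. Begin with
\[
 C_{ij}=\eps U_{ij}\ \text{ for adjacent }i,j,\qquad
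 C_{to}=\eps\xi^{\mathsf T},\qquad C_{ef}=\eps\eta,\qquad C_{fs}=\eps^8 .
\]
Define the remaining matrices by the rule
\begin{equation}\label{eq:Rule}
 C_{ij}=C_{ik}C_{kj}\quad\text{for every statement $(i,j|k)$ in }\cG_w .
\end{equation}
For \ref{G1}, flatness makes this independent of $k$. The statements \ref{G2} define, in turn, $C_{tg_1},\dots,C_{te},C_{tf}$. The statements \ref{G3} define $C_{es},C_{h_{n-1}s},\dots,C_{os},C_{ts}$. Each of these is defined only once, and
\[
 C_{tf}=\eps^{n+2}\,\xi^{\mathsf T}U_\gamma\eta=0,\qquad
 C_{ts}=\eps^{n+10}\,\xi^{\mathsf T}U_\delta\eta\ne0 .
\]

To each statement $(i,j|k)$ in $\cG_w$ assign the density
\[
 (1+x_i^{\mathsf T}C_{ik}x_k)(1+x_k^{\mathsf T}C_{kj}x_j)
\]
on $ijk$. Its one-party marginals are uniform, and it satisfies $(i,j|k)$. The average of $x_kx_k^{\mathsf T}$ is the identity matrix. So by \eqref{eq:Rule}, each pair $lm$ within the triple has marginal density $1+x_l^{\mathsf T}C_{lm}x_m$.

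Up to the symmetry between $i$ and $j$, distinct statements involve distinct triples; for \ref{G1} this holds because $\Gamma$ has no triangles. Two members of the family thus share at most two parties, and the family is consistent. The values of $C_{tf}$, $C_{fs}$ and $C_{ts}$ give $(t,f|)$, (2) and (3), respectively.
\end{proof}

\section{A classical rule which fails for quantum states}\label{sec:Separation}

The \emph{CI structure} of a state is the set of all CI statements which it satisfies. Classical CI structures are closed under intersection, by taking independent products. The first question of the introduction can therefore be put as follows.

\begin{question}
Is the CI structure of every quantum state also the CI structure of a finite probability distribution?
\end{question}

The answer is negative, even for states without entanglement.

\begin{theorem}\label{Separation}
The inference formula $\bigwedge\cM\Rightarrow(f,s|)$ on eleven parties is classically valid but not quantum valid. It fails for a faithful state in which $H_q=\mathbb C^8$ and the other ten parties are classical bits.
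\end{theorem}

\begin{proof}
Classical validity is Lemma~\ref{Classical}. Apply Lemma~\ref{Gluing} to the family of Lemma~\ref{Quantum}. The resulting state satisfies $\cM$, and its marginal density $1+\eps^8fs$ on $fs$ is not a product.
\end{proof}

\begin{corollary}
There is a fully separable, faithful quantum state whose CI structure is not that of any finite probability distribution.
\end{corollary}

\begin{proof}
A state with only one non-classical party is fully separable. A distribution with the same CI structure as the state in Theorem~\ref{Separation} would contradict Lemma~\ref{Classical}.
\end{proof}

\section{Undecidability of the implication problem}\label{sec:Implication}

The \emph{implication problem} for quantum CI asks whether a given inference formula is quantum valid. Our source of undecidability is a theorem of Slobodskoi, in the form stated by Bridson and Wilton.

\begin{theorem}[{\cite{Slobodskoi}, \cite[Theorem 2.1]{BridsonWilton}}]\label{Slobodskoi}
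There is a finitely presented group in which the set of visible words is recursively enumerable but not recursive.
\end{theorem}

The sets $\cM$ and $\cG_w$ have exactly the parties $f$ and $s$ in common. Consider the formula
\[
 \varphi_w\colon\quad\bigwedge(\cM\cup\cG_w)\;\Rightarrow\;(t,s|),
\]
which can be computed from $w$. By \eqref{eq:Probe}, its conclusion concerns a product of maps which passes through both the group and the magic square.

\begin{theorem}\label{Main}
Let $G$ be a finitely presented group and $w$ a word in its generators. The formula $\varphi_w$ is always classically valid. It is quantum valid if and only if $w$ is invisible. If $w$ is visible, then $\varphi_w$ fails for a faithful state in which $H_q=\mathbb C^8$ and all other parties are classical.
\end{theorem}

\begin{proof}
Consider a state satisfying $\cM\cup\cG_w$. If it is classical, then $P_{fs}=0$ by Lemmas~\ref{Classical} and~\ref{Product}, and \eqref{eq:Probe} gives $P_{ts}=0$. If the state is arbitrary and $w$ is invisible, then Lemma~\ref{Flat} and \eqref{eq:Probe} give
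\[
 P_{ts}=P_{to}P_\delta P_{ef}P_{fs}=(P_{to}P_\gamma P_{ef})P_{fs}=0 .
\]
In both cases $(t,s|)$ holds by Lemma~\ref{Product}.

Now let $w$ be visible and take the families of Lemmas~\ref{Quantum} and~\ref{Realize} for the same $\eps$. A member of the first meets a member of the second in a subset of $fs$, and both families give $fs$ the density $1+\eps^8fs$. Their union is therefore consistent. Lemma~\ref{Gluing} provides a faithful state which satisfies $\cM\cup\cG_w$, violates $(t,s|)$ and is classical outside of~$q$.
\end{proof}

\begin{corollary}\label{Undecidable}
The implication problem for quantum CI is undecidable, even if the input is promised to be classically valid. The quantum valid formulas are not recursively enumerable, so they admit no sound and complete effective proof system. The same assertions hold for validity over faithful states.
\end{corollary}

\begin{proof}
In the group of Theorem~\ref{Slobodskoi}, the invisible words are not recursively enumerable. By Theorem~\ref{Main}, the map $w\mapsto\varphi_w$ reduces them to each of the two sets of valid formulas, and it produces only classically valid formulas.
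\end{proof}

\section{Remarks}\label{sec:Remarks}

\subsection{Conditioning on one party}

The statements in $\cG_w$ involve at most three single parties each. Without the magic square, the promise of classical validity is lost, but the formulas become very simple.

\begin{corollary}
Quantum validity and classical validity are both undecidable for formulas built only from statements $(i,j|)$ and $(i,j|k)$ with single parties $i,j,k$.
\end{corollary}

\begin{proof}
Consider $\bigwedge\cG_w\Rightarrow(t,s|)$. If $w$ is invisible, it is quantum valid by Lemma~\ref{Flat} and \eqref{eq:Probe}. If $w$ is visible, it has a classical counterexample by Lemmas~\ref{Realize} and~\ref{Gluing}. Now apply Theorem~\ref{Slobodskoi}.
\end{proof}

In the classical case this sharpens the undecidability theorem of~\cite{Li,KuehneYashfe}. Conditioning cannot be dropped altogether, since implication among unconditional independence statements is decidable~\cite{GPP}.

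\subsection{The size of counterexamples}

For fixed local dimensions, Theorem~\ref{HJPW} expresses each CI statement as a first-order condition over the reals. Validity in given dimensions is therefore decidable by Tarski's theorem, and the formulas which are not quantum valid are recursively enumerable. By Corollary~\ref{Undecidable}, no computable function of a formula bounds the local dimensions of its smallest counterexample. This remains true among the classically valid formulas.

\subsection{Future work}

We have not tried to minimize the number of parties in Theorem~\ref{Separation}.

\begin{question}
What is the least number of parties on which classical and quantum validity differ? Do they agree on four parties?
\end{question}

All our counterexamples have a single quantum party. They exploit the noncommutativity of its observables and make no use of entanglement.

\begin{question}
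Is there an inference formula which holds for all fully separable states but is not quantum valid?
\end{question}

\end{document}
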